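# Point- and line-primitive generalized quadrangles are classical, with at most finitely many exceptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu, Zhang and Zou proved that a group with socle PSU₃(q) cannot act primitively on both the points and the lines of a finite thick generalized quadrangle. We treat all socles at once: every sufficiently large finite thick generalized quadrangle with a point- and line-primitive automorphism group is classical. Flag-transitivity is not assumed. We also exclude the socles PSUₙ(q) for all n > 80 and all q, assuming only point-primitivity and line-transitivity.

## 1. Introduction

Throughout, 𝒮 is a finite thick generalized quadrangle of order (s,t). It has $v=(s+1)(st+1)$ points and $b=(t+1)(st+1)$ lines. By [PT, §1.2],

$$s\le t^2,\qquad t\le s^2,\qquad s+t\mid st(s+1)(t+1).\tag{1}$$

The *classical* quadrangles are W(q), H(3,q²), H(4,q²) and their duals.

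**Previous results.** Suppose that G ≤ Aut(𝒮) is primitive on points and on lines. Bamberg, Giudici, Morris, Royle and Spiga [BGMRS] proved that G is almost simple and that its socle T is not sporadic. The classification of such quadrangles is Problem 1.1 of [LZZ]. It has been carried out for six families of socles, all of Lie rank at most two:

- PSL₂(q), by Feng and Lu [FL];
- PSU₃(q), by Lu, Zhang and Zou [LZZ];
- ²B₂(q) and ²G₂(q), by Arumugam, Bamberg and Giudici [ABG];
- PSp₄(q), by Ou and Lu [OL];
- ²F₄(q), by Arumugam [A].

Burness, Feng and Lu [BFL] recently proved that 𝒮 is classical if G is also *flag-transitive*. Their proof shows too that a flag-transitive, point-primitive classical group has dimension at most 80.

**New results.** Neither theorem below assumes flag-transitivity.

**Theorem 1.** *There is an absolute constant v₀ with the following property. If 𝒮 has more than v₀ points and G ≤ Aut(𝒮) is primitive on points and on lines, then 𝒮 is classical and the socle of G is PSp₄(q), PSU₄(q) or PSU₅(q).*

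Thus the nonexistence theorem of [LZZ] extends from PSU₃(q) to all but finitely many of the simple groups outside these three families.

**Theorem 2.** *Let G ≤ Aut(𝒮) be almost simple with socle T, primitive on points and transitive on lines.*

*(a) If T is alternating of degree n, or classical of dimension n, then n is bounded by an absolute constant.*

*(b) If T = PSUₙ(q), then n ≤ 80.*

We do not compute v₀, and we do not decide whether non-classical examples exist below it. In particular, the small cases of the six families above still rest on the cited papers. Our proofs use the classification of finite simple groups, but no computer calculation.

**Method.** Theorem 2 reduces Theorem 1 to groups of a fixed Lie type. A sharpening of Benson's congruence, applied to maximal tori, then forces s+1, t+1 and st+1 to be values of polynomials whose nonzero roots are roots of unity. An integrality argument shows that s and t are monomials and that both stabilizers are parabolic.

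## 2. Eigenvalue arguments

Write $m_r$ for the r-part of an integer m. Put

$$X=st+1,\qquad k=\gcd(s+1,t+1).$$

Then $kX=\gcd(v,b)$. Also gcd(k,X) ≤ 2, because X ≡ 2 (mod k).

For points α and β, let $A_{\alpha\beta}$ be the number of lines incident with both. With J the all-ones matrix,

$$A^2=(s+t)A+(t+1)J.\tag{2}$$

The eigenvalues of A are (s+1)(t+1), with multiplicity one, and s+t and 0. Let χ be the character of Aut(𝒮) on the (s+t)-eigenspace. This space is defined over ℚ, so χ is integer-valued. As in Benson's lemma [PT, §1.9], taking traces gives

$$\theta(g):=\sum_\alpha A_{\alpha,\alpha^g}=(s+1)(t+1)+(s+t)\chi(g).\tag{3}$$

The number θ(g) counts the pairs (α,L) with both α and $\alpha^g$ on L. It therefore has the same value in the dual quadrangle.

**Lemma 3.** *Let G be transitive on points and on lines. If some g ∈ G of order 2 or 3 fixes no point and no line, then $|G|<512|G_\alpha|^{10}$.*

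*Proof.* If α were collinear with $\alpha^g$, the ⟨g⟩-orbit of α would lie on a line, and g would fix that line. So θ(g) = 0. (This observation is used in [OL] when s = t.) By (3), u = s+t divides (s+1)(t+1).

Let h and h′ be the orders of a point stabilizer and a line stabilizer, and put w = (s+1)h = (t+1)h′. Then u divides both (s+1)w and (t+1)w. Their sum is (u+2)w, so u divides 2w. Hence u divides 2w(h+h′) = 2hh′(u+2), and so u divides 4hh′.

Since s+1 ≡ 1−t (mod u), the number u also divides 2(t−1)h. Thus s+1 < u ≤ 2(t−1)h, which gives h′ < 2h². Therefore u < 8h³, and $|G|=vh<u^3h<512h^{10}$. ∎

For odd r, the next lemma also follows from the vanishing of projective characters on r-singular elements. A related sharpening of Benson-type congruences appears in [M]. We need r = 2 as well, and give a direct proof of both cases.

**Lemma 4.** *Let r be a prime dividing k, and assume 8 | k if r = 2. If g is an automorphism of r-power order and g² fixes no point, then χ(g) = 0.*

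*Proof.* Put m = r if r is odd, and m = 4 if r = 2. Every cycle of g on points has length divisible by m. Let d be the number of cycles, and let $R=\mathbb Z[z]/(z^m-1)$.

The R-valued functions f on points satisfying $f(\alpha^g)=zf(\alpha)$ form a free R-module of rank d, on which A acts. Lift the matrix of this action to a matrix A(z) over ℤ[z]. By (2), A²+2A = (s+t+2)A+(t+1)J, which is k times an integer matrix commuting with g. Hence

$$A(z)^2+2A(z)\equiv0\pmod{(k,\ z^m-1)}.\tag{4}$$

Let 𝒪 be the valuation ring of $\overline{\mathbb Q}_r$, with maximal ideal 𝔪. Let ζ be a primitive r-th root of unity. For u ∈ 𝒪 put

$$z=1+(\zeta-1)u,\qquad E(u)=-A(z)/2.$$

Both k/4 and $(z^m-1)/4$ lie in 𝔪; for r = 2 this uses $(1-2u)^4\equiv1\pmod 8$. By (4), E(u)²−E(u) has entries in 𝔪. So every eigenvalue of E(u) lies in 𝒪 and is congruent to 0 or 1 modulo 𝔪. Let n(u) be the number congruent to 1, counted with multiplicity.

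Each coefficient of the characteristic polynomial of E(u) is a polynomial in u that maps 𝒪 into 𝒪. By interpolation at points with distinct residues, it lies in 𝒪[u]. Its reduction takes only finitely many values on the infinite field 𝒪/𝔪, so it is constant. Therefore n(0) = n(1).

The matrices A(1) and A(ζ) represent A on the 1-eigenspace and the ζ-eigenspace of g. Modulo 𝔪 we have −(s+t)/2 ≡ 1 and (s+1)(t+1)/2 ≡ 0. So n(0) and n(1) are the multiplicities of 1 and ζ as eigenvalues of g on the module affording χ.

That module is rational. The primitive $r^i$-th roots of unity sum to −1 for i = 1, and to 0 for i ≥ 2. Hence χ(g) = n(0) − n(1) = 0. ∎

**Lemma 5.** *Let a finite group Γ act on 𝒮, not necessarily faithfully, transitively on points and on lines. Let S be an abelian subgroup generated by ℓ elements and meeting each conjugacy class of Γ in at most w elements. Put $c=2^{\ell+2}w$. Then*

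$$X\ \text{divides}\ 2\,|\Gamma:S|\qquad\text{or}\qquad k\ \text{divides}\ c!\,|\Gamma:S|.$$

*Proof.* For g ∈ Γ, the sum $\sum_{g'\in g^\Gamma}A_{\alpha,\alpha^{g'}}$ does not depend on α. So v divides $|g^\Gamma|\,\theta(g)$, and dually so does b.

If χ(g) = 0, then (3) shows that X divides both $|g^\Gamma|(t+1)$ and $|g^\Gamma|(s+1)$. Thus X divides $k|g^\Gamma|$, and hence $2|g^\Gamma|$. For g ∈ S the class size $|g^\Gamma|$ divides |Γ:S|. We may therefore assume that χ vanishes nowhere on S.

It suffices to show that $k_r\le c\,|\Gamma:S|_r$ for each prime r dividing k. This is clear if r = 2 and 8 ∤ k. Otherwise, let R be the Sylow r-subgroup of S. By Lemma 4, the square of every element of R fixes a point, so it is conjugate into a fixed Sylow r-subgroup of $\Gamma_\alpha$. Squaring on R has kernel of order at most $2^\ell$. Hence $|R|\le2^\ell w|\Gamma_\alpha|_r$, and

$$k_r\le v_r=|\Gamma:S|_r\,|R|/|\Gamma_\alpha|_r\le c\,|\Gamma:S|_r.\qquad∎$$

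## 3. Proof of Theorem 2

Put $M=G_\alpha$ and H = M ∩ T, so that v = |T:H|. In all the cases considered here, v and b exceed 27.

By [BPP, Theorem 1.3], when v > 27 a nonidentity automorphism fixes fewer than $v^{4/5}$ points. Averaging the number of fixed points gives the following.

**(F)** *If M contains a proportion ε > 0 of a G-invariant set of nonidentity elements, then $v<\varepsilon^{-5}$.*

In particular, if g ≠ 1 fixes a point, then $v<|g^G|^5$. If it fixes a line, then by duality $v<b^2<|g^G|^{10}$.

We combine (F) with Aschbacher's theorem, as in [BFL]. Lemma 3 replaces the lower bound on |M| that is obtained there from flag-transitivity.

### Alternating groups

Let n be large. Applying (F) and Lemma 3 to a 3-cycle gives $v<n^{30}$ or $|G|<512|M|^{10}$. Either way $|M|>4^n$, so M is not primitive of degree n, by [PS].

Suppose M is the stabilizer of a partition into c blocks of size a. It contains a double transposition, so $v<n^{20}$. But $v\ge(c!)^{a-1}\ge2^{n/4}$.

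Suppose M is the stabilizer of a subset. It contains at least one ninth of all 3-cycles, so $n\le v<9^5$. Both cases are impossible for large n.

### Classical groups

Let the natural module have dimension n over $\mathbb F_Q$, and suppose that n → ∞ along a sequence of examples. Then $|T|\ge Q^{(1/2-o(1))n^2}$ and $|\mathrm{Out}(T)|=|T|^{o(1)}$.

We use Aschbacher's theorem, the description of the classes 𝒞₁,…,𝒞₈, and Liebeck's bound [KL, Theorem 1.2.1, Chapter 4, Theorem 5.2.4]. Together they say that M lies in some 𝒞ᵢ or has order at most $\max(Q^{3n},(n+2)!)$.

Call ν = rank(g−1) the *support* of a matrix g. If g represents an element of T, that element has at most $Q^{2\nu n}$ conjugates in G. For bounded ν this number is $|T|^{o(1)}$.

The group T contains an involution of support at most 4. By (F) and Lemma 3, it follows that $|H|\ge|T|^{1/10-o(1)}$. This excludes 𝒞₆, 𝒞₇ and the subgroups outside the classes 𝒞ᵢ. It bounds the extension degree r in 𝒞₃, where $|H|\le nQ^{n^2/r}$. It also bounds the dimension m of the smaller tensor factor in 𝒞₄, where $|H|\le Q^{2n^2/m^2}$.

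Suppose M lies in one of 𝒞₂,…,𝒞₅ or 𝒞₈, and is not an orthogonal subgroup of a symplectic group in characteristic 2. Then $|H|\le|T|^{1/2+o(1)}$. Moreover, H contains a nonidentity element of bounded support. In 𝒞₂ with blocks of bounded dimension, take a 3-cycle of blocks. In the other cases, take a long root element of a classical factor of unbounded dimension. Now (F) gives $v=|T|^{o(1)}$, a contradiction.

If $H=\mathrm O_n^\pm(Q)<\mathrm{Sp}_n(Q)$, then H contains a proportion at least 1/(2Q) of the transvections. So v < (2Q)⁵, whereas $v=Q^{n/2}(Q^{n/2}\pm1)/2$.

Finally, let M ∈ 𝒞₁. It stabilizes an m-space, or a pair of spaces of dimensions m and n−m, where m ≤ n/2. Here $v\ge Q^{\kappa mn}$ for an absolute constant κ > 0. Since H contains a long root element, (F) gives $v<Q^{20n}$, so m is bounded.

Thus H contains the natural classical subgroup on a subspace of bounded codimension. Up to absolute constant factors, the numbers of long root elements in the linear, unitary, symplectic and orthogonal groups are $Q^{2n-2}$, $Q^{n-1}$, $Q^n$ and $Q^{2n-6}$. So H contains a proportion $Q^{-O(1)}$ of them. Then (F) gives $v\le Q^{O(1)}$, a contradiction. This proves (a).

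### The explicit bound for unitary groups

Let T = PSUₙ(q) with n ≥ 81. We use

$$|T|>q^{n^2-3},\qquad|\mathrm{Out}(T)|\le q^3,\qquad q^{m^2}\le|\mathrm{GU}_m(q)|\le2q^{m^2}.$$

For a unitary matrix g we have ker(g−1) = im(g−1)^⊥. So g is determined by the space im(g−1) and an isomorphism onto it from the quotient by its perpendicular space. Hence at most $q^{2\nu n}$ unitary matrices have support ν. By (F),

$$v<q^{10\nu n}\quad\text{if $H$ has a nonidentity element of support }\nu.\tag{5}$$

Applying (F) and Lemma 3 to an involution of support at most 2 gives $v<q^{40n}$ or $|G|<512|M|^{10}$. In both cases

$$|H|>q^{n^2/10-5}>2n\,q^{n^2/11}.$$

This excludes:

- 𝒞₆, 𝒞₇ and the subgroups outside the classes 𝒞ᵢ, where $|H|\le\max(q^{6n},(n+2)!)$;
- 𝒞₃ with r ≥ 11, where $|H|\le2rq^{n^2/r}$;
- 𝒞₄ with m ≥ 4, where $|H|\le q^{16+n^2/16}$.

The class 𝒞₈ is empty. Three cases remain.

*Class 𝒞₃ with r ∈ {3,5,7}.* A transvection over the extension field has support r. Also $v>q^{n^2(1-1/r)-7}>q^{10rn}$, where we use n ≥ 84 when r = 7. This contradicts (5).

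*Classes 𝒞₂ and 𝒞₅, and 𝒞₄ with m ≤ 3.* Here $|H|\le(2n)^nq^{n^2/2}\le q^{3n^2/5}$, so $v>q^{30n}$. But H contains a nonidentity element of support at most 3: a long root element of a classical factor, or a 3-cycle of one-dimensional blocks. This contradicts (5).

*Class 𝒞₁.* Here H stabilizes a nondegenerate or totally isotropic m-space U with m ≤ n/2, and $v\ge q^{mn/2}$. It contains every transvection with centre in U^⊥. A Hermitian space of dimension d, possibly degenerate, has at least $q^{2d-2}$ isotropic vectors, counting zero. So H contains a proportion at least $q^{-2m-3}$ of the transvections. By (F), $v<q^{10m+15}\le q^{25m}$, a contradiction. This proves (b). ∎

## 4. Stabilizers in groups of a fixed Lie type

In this section we consider an infinite sequence of pairs (𝒮,G), with G primitive on points and on lines, v → ∞, and socle T of a fixed Lie type. The characteristic p may vary. "Fixed" and "bounded" refer to this sequence, and we pass to subsequences freely.

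Write $T=(\mathbf G^F)'$, where **G** is a simple adjoint algebraic group and F is a Steinberg endomorphism in standard form. Define $q=p^f$ by requiring that some power $F^\delta$ be the $q^\delta$-Frobenius map. So f is an integer, except for the Suzuki and Ree groups, where f ∈ ½ + ℤ.

Let $\pi:\tilde{\mathbf G}\to\mathbf G$ be the simply connected cover, and put $\Gamma=\tilde{\mathbf G}^F$. For large q we have π(Γ) = T, so Γ is transitive on points and on lines.

Call a real polynomial *admissible* if its leading coefficient is positive and each of its roots is zero or a root of unity. We use three known results.

**Orders** [C, §2.9]. If **L** is a connected reductive F-stable subgroup, then $|\mathbf L^F|=q^N\prod_i(q^{d_i}-\varepsilon_i)$, where the εᵢ are roots of unity. This is a monic admissible polynomial in q. In bounded dimension only finitely many such polynomials occur.

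**Automorphisms** [GLS, §2.5]. Let 𝒜 be the group of abstract automorphisms of **G** generated by the inner automorphisms, the p-Frobenius map φ and the graph morphisms, including the exceptional isogenies. Then F ∈ 𝒜, and every automorphism of T extends to an element of 𝒜. Each element of 𝒜 is a product of an inner automorphism, a power of φ, and the inverse of one of at most six graph morphisms.

**Larsen–Pink** [LP, Theorems 0.5 and 0.6]. Fix a matrix realization of **G** over ℤ. There is a number d, depending only on the root system, such that every finite subgroup H of **G** satisfies one of the following:

1. H lies in a proper closed subgroup defined by equations of degree at most d.
2. $(\mathbf G^{F_0})'\le H\le\mathbf G^{F_0}$ for some Steinberg endomorphism F₀.

Let M be a point or line stabilizer in G, and put H = M ∩ T. Since M is maximal,

$$H\le H_1<T\ \text{ and $M$ normalizes }H_1\quad\Longrightarrow\quad H_1=H.\tag{6}$$

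Indeed, MH₁ meets T in H₁, so it is a proper subgroup containing M.

**Proposition 6.** *After passing to a subsequence,*

$$v=V(x)/h_1,\qquad b=B(x)/h_2,$$

*where:*

- *V and B are fixed monic admissible polynomials;*
- *q is a fixed positive integer power of x;*
- *x = λy, with λ ∈ {1, √2, √3} fixed and y a power of p;*
- *h₁ and h₂ are positive integers of size $x^{o(1)}$.*

*Proof.* Let $\tilde H$ be the preimage of H in Γ. We treat the two Larsen–Pink cases.

*Case 1.* Consider all 𝒜-images of proper closed subgroups defined in degree at most d. Let **Y** be the intersection of those that contain H. Conjugation and $\varphi^{\pm1}$ preserve the degrees of equations. Taking a preimage under a graph morphism multiplies degrees by a bounded factor. So **Y** is defined in bounded degree, and by Bézout's theorem it has boundedly many components.

By construction, **Y** is invariant under every element of 𝒜 that normalizes H. These include F and the extensions of the elements of M.

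Suppose **Y**° is not reductive. The Borel–Tits construction [GLS, §3.1], applied to its unipotent radical, gives a proper parabolic subgroup containing **Y** and invariant under the same maps. By (6), H is parabolic. So $|\tilde H|$ is a monic admissible polynomial in q, taken from a finite list.

Suppose **Y**° is reductive, possibly trivial. For large q we have $|\mathbf Y^F|<|T|$, so H = **Y** ∩ T by (6). Let **L** be the identity component of π⁻¹(**Y**). Then $\tilde H=\pi^{-1}(\mathbf Y)^F$, and so $|\tilde H|=h|\mathbf L^F|$ for a bounded positive integer h.

*Case 2.* Let $q_0=p^{f_0}$ be the parameter of F₀. If f₀/f → 0 along a subsequence, then $|\tilde H|=q^{o(1)}$. In that case take $h=|\tilde H|$ and the constant polynomial 1.

Otherwise f/f₀ is bounded and q₀ → ∞. Then $\tilde{\mathbf G}^{F_0}$ is perfect and lies in $\pi^{-1}(T)=Z(\tilde{\mathbf G})\Gamma$, so it lies in Γ. It is therefore a subgroup of $\tilde H$, of bounded index h.

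In particular q₀²−1 divides |Γ|. The p′-part of |Γ| divides a power of $q^j-1$ for some fixed even j. By Zsigmondy's theorem, either 2f₀ ≤ 6 or 2f₀ divides jf. So f/f₀ has bounded denominator, and we may assume that it is fixed.

*Conclusion.* Apply this to both stabilizers. Let e ∈ ½ℤ be the greatest common divisor of f and those exponents f₀ (at most two) for which f/f₀ is fixed. Put $x=p^e$. A non-integral e occurs only for p ∈ {2,3}, so x = λy as required.

On a subsequence we now have |Γ| = P(x) and $|\tilde H|=hP_H(x)$. Here P and $P_H$ are fixed monic admissible polynomials, and $h=x^{o(1)}$ is a positive integer.

As polynomials in y, both P and $P_H$ take integer values at infinitely many integers, so they have rational coefficients. Their quotient takes the integer value h|T:H| at these integers, so it is a polynomial. This quotient is V or B. ∎

**Lemma 7.** *If p does not divide |T:H|, then H is parabolic.*

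*Proof.* The group H contains a Sylow p-subgroup. By Tits' lemma [GLS, §2.6], it lies in a proper parabolic subgroup, and so it contains the unipotent radical of that subgroup. Hence $O_p(H)\ne1$, and $H=N_T(O_p(H))$ by (6). By the Borel–Tits theorem [GLS, §3.1], such a subgroup is parabolic. ∎

By the Bruhat decomposition, the index of a parabolic subgroup is a polynomial in q with nonnegative coefficients. Its value at 1 is the index of the corresponding parabolic subgroup in the Weyl group of the BN-pair of T.

## 5. An integrality lemma

**Lemma 8.** *Let σ and τ be nonconstant polynomials such that σ, τ and Ξ = (σ−1)(τ−1)+1 are admissible. Suppose that h₁σΞ and h₂τΞ are monic for some positive integers h₁ and h₂. Then σ and τ are monic, h₁ = h₂ = 1, and Ξ(0) = 1. Moreover σ(0) ≤ 1 and τ(0) ≤ 1, with equality in at least one case.*

*Proof.* Let ξ and η be the leading coefficients of σ and τ. Then ξ²η = 1/h₁ and ξη² = 1/h₂, so $\xi^{-3}=h_1^2/h_2$ is rational.

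At a root of σ−1 we have σ = Ξ = 1. So such a root is also a root of h₁σΞ − h₁. This polynomial is monic and its coefficients are algebraic integers, so the root is an algebraic integer.

Thus the monic polynomials σ/ξ and (σ−1)/ξ both have algebraic integer coefficients. Their difference 1/ξ is therefore an algebraic integer. It follows that $\xi^{-3}$ is a positive rational integer, so ξ ≤ 1. Likewise η ≤ 1.

The constant term of an admissible polynomial is at most its leading coefficient in absolute value. Hence σ(0) ≤ 1 and τ(0) ≤ 1, and

$$1\le1+(\sigma(0)-1)(\tau(0)-1)=\Xi(0)\le\xi\eta\le1.$$

Equality holds throughout, which gives all the assertions. ∎

## 6. Proof of Theorem 1

Suppose there is a sequence of counterexamples with v → ∞. By [BGMRS], each G is almost simple. By Theorem 2(a) and the classification of finite simple groups, we may assume that T has a fixed Lie type.

We use the notation of Proposition 6. Polynomials are written in an indeterminate z and lie in the ring ℚ[z/λ]. Two fixed coprime polynomials in this ring, taking integer values at x, have values with bounded greatest common divisor.

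For positive integers m and m′ depending on the member of the sequence, write m ≈ m′ if the reduced fraction m/m′ has numerator and denominator $x^{o(1)}$.

### Step 1. X ≈ D′(x) for a fixed common divisor D′ of V and B

Write a greatest common divisor of V and B as $D=D_0D_1\cdots D_j$. Here D₀ is a power of z/λ. The other Dᵢ are powers of distinct irreducible polynomials in ℤ[z/λ], with positive leading coefficients and nonzero constant terms. Then

$$kX=\gcd(v,b)\approx D(x).$$

Let W be the Weyl group of **G**, and for w ∈ W let $S_w$ be a maximal torus of Γ of type w. The index $|\Gamma:S_w|$ equals $I_w(x)$ for a fixed polynomial $I_w$. Steinberg's count of F-stable maximal tori [C, §§3.3–3.4] says that

$$\sum_{w\in W}|\Gamma:S_w|=|W|\,|\Gamma|_p^2.$$

So $\sum_wI_w$ is a nonzero monomial. For each i ≥ 1, some $I_w$ is therefore coprime to Dᵢ.

The group $S_w$ is generated by at most rank(**G**) elements. It meets each conjugacy class in at most |W| elements [C, §3.7]. By Lemma 5, X or k divides a fixed multiple of $I_w(x)$. Hence, on a subsequence, gcd(X,Dᵢ(x)) or gcd(k,Dᵢ(x)) is bounded. The same holds for i = 0, because D₀(x) is a power of p and gcd(k,X) ≤ 2.

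We thus obtain a fixed factorization D = D′D″ such that gcd(k,D′(x)) and gcd(X,D″(x)) are bounded. Since kX ≈ D′(x)D″(x), each of X and D′(x) divides the other multiplied by an integer of size $x^{o(1)}$. So X ≈ D′(x).

### Step 2. The parameters are values of fixed monic polynomials

For each member of the sequence, put γ = X/D′(x) and define

$$\Xi=\gamma D',\qquad\sigma=\frac{V}{h_1\Xi},\qquad\tau=\frac{B}{h_2\Xi}.$$

These are admissible polynomials. Their values at x are st+1, s+1 and t+1.

Regard Ξ − (σ−1)(τ−1) − 1 as a polynomial in z/λ. It has bounded degree, and it vanishes at z/λ = y. After clearing denominators, its coefficients are integers of size at most $y^{o(1)}$. By Cauchy's bound for roots, it is the zero polynomial once y is large. Thus

$$\Xi=(\sigma-1)(\tau-1)+1.\tag{7}$$

The polynomial V is nonconstant, so $v\ge x^{1-o(1)}$. By (1), $s+1>v^{1/4}$. Hence σ is nonconstant, and dually so is τ.

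Lemma 8 now applies. It shows that σ, τ and Ξ are monic, and hence fixed. It also gives h₁ = h₂ = 1, so V = σΞ and B = τΞ. By duality we may assume that τ(0) = Ξ(0) = 1 and σ(0) ≤ 1.

### Step 3. Both stabilizers are parabolic

We have B(0) = 1. So b = B(x) is congruent to 1 modulo x in the ring of algebraic integers, and p does not divide b. By Lemma 7, the line stabilizer in T is parabolic. On a subsequence its type is fixed, so B is its index polynomial and has nonnegative coefficients. In particular, B(ρ) > 1 for all ρ > 0.

Put U = σ+τ−2. The divisibility in (1) holds for infinitely many x, so U divides (σ−1)(τ−1)στ as a polynomial. Since στ = Ξ+U, it also divides (σ−1)(τ−1)Ξ.

Suppose that σ(0) < 1. Then U(0) < 0, so U has a root ρ > 0. We have Ξ(ρ) ≠ 0, because B(ρ) > 1. So one of σ(ρ) and τ(ρ) equals 1. Their sum is 2, so both equal 1. Then B(ρ) = 1 by (7), a contradiction.

Hence σ(0) = 1 and V(0) = 1. As before, the point stabilizer in T is parabolic, and V is its index polynomial and has nonnegative coefficients.

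### Step 4. The polynomials σ−1 and τ−1 are monomials

Let m = deg σ and n = deg τ. The polynomials σ, τ and Ξ are monic and admissible with constant term 1, so they are palindromic. Replacing z by 1/z in (7) and multiplying by $z^{m+n}$ gives

$$\Xi=(\sigma-z^m)(\tau-z^n)+z^{m+n}.$$

Write $\sigma=1+z^m+\sigma_1$ and $\tau=1+z^n+\tau_1$. Here σ₁ and τ₁ vanish at 0, and have degrees less than m and n respectively. Comparing the last equation with (7) gives

$$(1-z^n)\sigma_1+(1-z^m)\tau_1=0.$$

Suppose σ₁ and τ₁ are not both zero. Then their lowest terms are $cz^i$ and $-cz^i$, for some c ≠ 0 and 0 < i < min(m,n). By (7), Ξ ≡ 1 modulo $z^{2i}$. So the coefficients of $z^i$ in V and B are c and −c. This contradicts Step 3.

Therefore $\sigma=1+z^m$ and $\tau=1+z^n$. Consequently

$$V=(1+z^m)(1+z^{m+n}),\qquad V(1)=4.$$

### Step 5. Identification of 𝒮

The Weyl group of the BN-pair of T therefore has a parabolic subgroup of index 4. In an irreducible finite Coxeter group of rank ℓ, every proper parabolic subgroup has index at least ℓ+1. Inspecting the ranks ℓ ≤ 3 leaves two possibilities.

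*Type A₃.* Then T = PSL₄(q), and it acts on the points of 𝒮 as it does on the points or planes of PG(3,q). This action is 2-transitive. That is impossible, because 𝒮 has both collinear and noncollinear pairs of points.

*Type B₂, with a maximal parabolic subgroup.* Then T is PSp₄(q), PSU₄(q) or PSU₅(q). Its action on the points of 𝒮 is its rank 3 action on the points of a classical quadrangle 𝒮₀.

In any thick quadrangle, a point is collinear with s(t+1) other points and noncollinear with s²t points, and s(t+1) < s²t. So the collinearity graphs of 𝒮 and 𝒮₀ both equal the nontrivial orbital graph of smaller valency. The lines are the maximal cliques of this graph. Hence 𝒮 ≅ 𝒮₀.

Thus the members of our subsequence are not counterexamples. This contradiction proves Theorem 1. ∎
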